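\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Row}{\operatorname{Row}}
\newcommand{\Rect}{\operatorname{Rect}}

\title{\sc Obstructions to Labelled Well-Quasi-Order\\ for Permutation Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brignall and Vatter proved that a permutation class is labelled well-quasi-ordered precisely when its class of inversion graphs is. We show that it suffices for the inversion graphs to be well-quasi-ordered with just two vertices marked. Answering their question, we show that the unlabelled analogue is false: a permutation class can contain an infinite antichain although its inversion graphs are well-quasi-ordered. We also prove their two conjectures that a class is labelled well-quasi-ordered as soon as its one-point extensions, or its substitution closure, are well-quasi-ordered. The positive results rest on a characterisation of labelled well-quasi-order by two obstructions.
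\end{abstract}

\section{Introduction}

Since the work of Pouzet~\cite{P} in 1972, it has been understood that a class of finite structures is far better behaved if it remains well-quasi-ordered (\emph{wqo}) whenever its points are labelled from a wqo set. Such a class is \emph{labelled well-quasi-ordered} (\emph{lwqo}). Brignall and Vatter~\cite{BV} developed this theory for permutations. Their main theorem~\cite[Theorem~7.17]{BV} says that a permutation class $\C$ is lwqo if and only if its class $G_\C$ of inversion graphs is lwqo. They asked whether the same holds for wqo~\cite[Question~1.12]{BV}. They also conjectured that $\C$ is lwqo whenever its class $\C^{+1}$ of one-point extensions is wqo, and whenever its substitution closure $\langle\C\rangle$ is wqo~\cite[Conjectures~4.6 and~7.12]{BV}.

The strongest subsequent results we know of are due to Dumas and Lopez~\cite{DL} and to Duron, M\"ahlmann, and Toru\'nczyk~\cite{DMT}. Together these prove Pouzet's conjecture for graphs: a hereditary graph class that is wqo with two incomparable labels is lwqo. By the theorem of Brignall and Vatter, the same follows for permutation classes. In that statement each label may be used arbitrarily often. A characterisation of lwqo by forbidden induced subgraphs is left open in~\cite{DMT}, one candidate having been ruled out by Brignall~\cite{B}.

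We answer the question, prove both conjectures, and identify the obstructions for permutations. Our main results are the following.
\begin{itemize}
\item \textbf{Theorem~\ref{thm-counter}.} \emph{There is a permutation class $\C$ that is not wqo although $G_\C$ is wqo.}
\item \textbf{Theorem~\ref{thm-structure}.} \emph{A permutation class is lwqo if and only if it has neither long coils nor long corridors.}
\item \textbf{Theorem~\ref{thm-marks}.} \emph{The class $\C$ is lwqo if and only if the graphs of $G_\C$ with two marked vertices are wqo.}
\item \textbf{Theorem~\ref{thm-plus}.} \emph{The class $\C$ is lwqo if and only if $\C^{+1}$ is wqo.}
\item \textbf{Theorem~\ref{thm-subst}.} \emph{The class $\C$ is lwqo if and only if $\langle\C\rangle$ is wqo.}
\end{itemize}
The proofs do not use the theorems of~\cite{DL,DMT}. The rest of the introduction fixes terminology.

\subsection{Permutations, marks, and inflations}

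We regard a permutation as a finite set of \emph{entries} with a horizontal and a vertical linear order, and identify each subset with the pattern it forms. An \emph{embedding} is an injection preserving both orders. For labelled permutations, the label of each entry must also be at most that of its image. A \emph{class} is closed under taking subpermutations. An infinite sequence is \emph{bad} if no term embeds in a later one, and a set is wqo if it has no bad sequence. In the \emph{inversion graph} $G_\pi$, two entries are adjacent when the two orders disagree on them. Graphs are ordered by induced subgraph embeddings.

A \emph{marked} permutation or graph has exactly two distinguished entries or vertices, and embeddings must carry marks to marks. A \emph{crossed} permutation is divided into four quadrants by one vertical and one horizontal cut, and embeddings must preserve the quadrants.

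A \emph{column} is a set of entries that are consecutive horizontally, and a \emph{row} is a set of entries that are consecutive vertically. An \emph{interval} is a set that is both. A permutation of length at least two is \emph{simple} if its only interval with two or more entries is the whole permutation. The \emph{inflation} $\rho[\alpha_1,\dots,\alpha_m]$ replaces the entries of $\rho$ by intervals, called \emph{blocks}, that are copies of the $\alpha_i$. Every permutation of length at least two is an inflation of a simple one. If $\rho$ is simple of length at least four, then every proper interval of an inflation of $\rho$ lies within a block. The class $\langle\C\rangle$ is the closure of $\C$ under inflation, and $\C^{+1}$ consists of the permutations that lie in $\C$ after at most one entry is deleted.

Put $\beta^{(1)}=\beta$ and $\beta^{(k+1)}=\beta[\beta^{(k)},\dots,\beta^{(k)}]$. Then
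\begin{equation}\label{eq-colour}
\text{every $k$-colouring of $\beta^{(k)}$ has a monochromatic copy of $\beta$.}
\end{equation}
Indeed, either every block uses the last colour, or induction applies to some block.

\subsection{Coils and corridors}

A \emph{line} is a column or a row together with one of its two directions. A \emph{system} is a family of lines in which the columns are pairwise disjoint and the rows are pairwise disjoint. Given a system, write $p\to q$ if some line of the system contains both $p$ and $q$, with $q$ preceding $p$.

An \emph{$s$-coil} is a sequence $p_1,\dots,p_n$ of distinct entries, each lying in a column and a row of a system of at most $s$ lines, such that
\[
p_i\to p_{i+1}\quad\text{for all $i<n$},
\qquad
p_i\not\to p_j\quad\text{whenever $j\ge i+2$}.
\]
So along each line, entries with non-consecutive indices occur in the order of their indices. If every entry lies in a column and a row of the system, then every shortest directed path is a coil. A class \emph{has long coils} if, for some $s$, its members contain arbitrarily long $s$-coils. This notion generalises the coils that Bevan, Brignall, and Ru\v{s}kuc~\cite{BBR} use for cyclic grid classes, and is related to the pin sequences of Brignall, Huczynska, and Vatter~\cite{BHV}.

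A \emph{bundle of thickness $m$} is a system in which each line is cut into $m$ consecutive \emph{segments}, numbered along its direction, together with a tree whose vertices are the lines. Each edge of the tree must join a column and a row whose $i$th segments share an entry for every $i$. Passing to a subtree, or merging consecutive segments in the same way on all lines, gives another bundle. A \emph{corridor} is a bundle whose tree is a path. A class \emph{has long corridors} if, for every $n$, some member has a corridor with $n$ lines and thickness $n$. This is a form of the long path property of Jel\'inek, Opler, and Pek\'arek~\cite{JOP}.

\section{Bad Sequences}

We first extract bad sequences from each obstruction.

\subsection{Corridors}

Take a corridor $\ell_0,\dots,\ell_{n+2}$ of thickness $2n+5$ in which $\ell_0$ is a column. For $0\le j\le n+1$, form \emph{level $j$} by choosing one entry common to the $i$th segments of $\ell_j$ and $\ell_{j+1}$ for each
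\[
i\in
\begin{cases}
\{j+1,\ 2n+5-j\}&\text{if $j<n$},\\
\{n+1,\ n+3,\ n+5\}&\text{if $j=n$},\\
\{n+2,\ n+4\}&\text{if $j=n+1$}.
\end{cases}
\]
The union of the levels is an \emph{$n$-fork}. For $j\le n$, the line $\ell_{j+1}$ meets the fork in levels $j$ and $j+1$ only, and along this line level $j+1$ lies between the outermost entries of level $j$.

\begin{lemma}\label{lem-fork}
Let $F$ be an $n$-fork.
\begin{enumerate}
\item[(a)] If $j<n<n'$, then no embedding of levels $j,\dots,n+1$ of $F$ into an $n'$-fork carries level $j$ onto level $j$.
\item[(b)] If $n\ge5$, then some simple subpermutation of $F$ contains levels $4,\dots,n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If level $i<n$ is carried onto level $i$, then the entries between its two members along $\ell_{i+1}$ are carried between their images, so level $i+1$ goes into level $i+1$. Hence level $n$ goes into level $n$. But this level has three entries in $F$ and two in the $n'$-fork.

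(b) Let $I$ be an interval with at least two entries that meets level $k\ge1$. If $I$ missed level $k-1$, then looking along $\ell_k$ shows that $I$ would lie within level $k$. This is impossible, as any two entries of a level are separated on some axis by an entry of another level. So $I$ meets all of the levels $0,\dots,k$.

Let $M$ be the union of levels $4,\dots,n+1$. If $I$ meets $M$, then it meets the three columns $\ell_0,\ell_2,\ell_4$, and so contains every entry of $F$ in the middle one of them. It therefore contains one of the levels $0,2,4$, hence all later levels, and hence $M$. Now express the smallest interval containing $M$ as an inflation of a simple permutation. Each block is a singleton or is disjoint from $M$, and we keep one entry from each block.
\end{proof}

\subsection{Coils}

Suppose that $\C$ has long coils. Name the columns and rows of a system by their positions, and call a pair consisting of a column and a row a \emph{cell}. We may fix the numbers of columns and rows, their directions, and a set $\Gamma$ of cells, so that $\C$ contains arbitrarily long coils with all entries in cells of $\Gamma$. Choose $\Gamma$ minimal, discard unused lines, and let $s$ be the number of lines remaining. Let $\K$ be the family of all such coils in $\C$. Consecutive entries of a coil form a coil. So by minimality there is a $g$ such that any $g$ consecutive entries of a member of $\K$ meet every cell of $\Gamma$.

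Like the paths underlying the antichains of Murphy and Vatter~\cite{MV}, these coils embed in one another only contiguously, at least away from their ends. The embedding in the next lemma is not assumed to respect the lines.

\begin{lemma}\label{lem-rigid}
There is a $K$ with the following property. For every embedding $\varphi$ of a coil $p_1,\dots,p_n$ of $\K$ into a coil $q_1,\dots,q_{n'}$ of $\K$, there is a $c$ such that, for $K<i\le n-K$, we have $\varphi(p_i)=q_{i+c}$ and this entry has the same cell as $p_i$.
\end{lemma}

\begin{proof}
Write $\varphi(p_i)=q_{\tau(i)}$ and put $R=3g+2$. Call a set $J$ of at least $R$ consecutive indices \emph{steady} if, for each line $\ell$, the entries $p_i\in\ell$ with $i\in J$ are all mapped into a single parallel line $\psi(\ell)$. We claim that in this case $\psi$ is the identity, and that
\begin{equation}\label{eq-step}
\tau(i+1)=\tau(i)+1\quad\text{whenever $i,\,i+2g+1\in J$.}
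\end{equation}

Call $\ell$ positive if it has the same direction as $\psi(\ell)$, and negative otherwise. Each cell of $\Gamma$ contains three entries with pairwise non-consecutive indices in $J$, and two of these have non-consecutive values of $\tau$. These two entries occur in the same order along both lines of their cell, and the same is true of their images. So the two lines of the cell have the same sign. Since consecutive entries share a line, all lines have the same sign.

Suppose they are all positive. Then $\varphi$ preserves $\to$ on $J$, so $\tau$ increases by at most one at each step within $J$. Suppose that $i,i+2g+1\in J$ and $\tau(i+1)<\tau(i)$. Since $\tau$ is injective, $\tau(j)<\tau(i)$ for all later $j\in J$. At least two of the entries $p_j$ with $i+2\le j\le i+2g+1$ lie in the column of $p_i$. Both satisfy $p_j\to p_i$, whence $\tau(i)\le\tau(j)+1$. So both have $\tau(j)=\tau(i)-1$, which is absurd. This proves~\eqref{eq-step}. The image of $J$ thus includes $g$ consecutive entries, so $\psi$ is surjective.

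If the lines are all negative, reverse both the indexing of the first coil and the directions of its lines. The same argument again shows that $\psi$ is surjective. In either case $\psi$ is a weakly order-preserving surjection on the columns and on the rows, so it is the identity. The lines are therefore positive, and the claim holds.

Among the first $s(R+1)$ indices, take $s$ groups of $R$ consecutive indices, separated by single indices. Along each line these groups occur one after another. The second coil has fewer than $s$ boundaries between adjacent columns or adjacent rows. Each pulls back to a cut on one axis of the first coil, which falls inside at most one line and there splits at most one group. So some group is steady. Likewise there is a steady group among the last $s(R+1)$ indices.

If $i$ lies between these two groups, then along each of its lines $p_i$ lies between an entry of the first group and an entry of the second. Both are mapped into that same line, and hence so is $p_i$. The whole range from one group to the other is therefore steady, and $K=s(R+1)+2g+1$ suffices.
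\end{proof}

\begin{lemma}\label{lem-simple-coil}
For every $n$, some coil of $\K$ has a simple subpermutation that includes $n$ consecutive entries of the coil.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-rigid}, marking $p_{K+1}$ and $p_{m-K}$ in coils of distinct large lengths $m$ gives a bad sequence. So the downward closure of $\K$ is not lwqo. A class is lwqo whenever its simple members are~\cite[Corollary~7.5]{BV}, so the simple subpermutations of members of $\K$ are not lwqo.

It is thus enough to show that the subsets of coils of $\K$ without $n$ consecutive entries are lwqo. Split such a subset into its maximal stretches of consecutive entries. Along every line, the stretches occur one after another in the order of their indices. Encode a labelled subset by the word that lists, for each stretch, its pattern and the cells and labels of its entries. Compare letters by equality of patterns and cells, and domination of labels. This alphabet is wqo, and an embedding of words gives an embedding of labelled permutations. Higman's lemma~\cite{H} completes the proof.
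\end{proof}

\subsection{Marks, crosses, and anchors}

\begin{proposition}\label{prop-bad}
Suppose that $\C$ has long coils or long corridors.
\begin{enumerate}
\item[(a)] There is a bad sequence of marked simple members of $\C$, each of length at least four. If $\C$ has long coils, its terms can be taken to be unions of a bounded number of monotone subsequences.
\item[(b)] There is a bad sequence of crossed members of $\C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\C$ has long corridors. For (a), mark level $4$ in the simple permutations given by Lemma~\ref{lem-fork}(b). For (b), start at the leftmost column of a long corridor and follow the longer part of the path. This gives, for every $n$, an $n$-fork whose level $0$ consists of its two leftmost entries. Put the vertical cut just after these, and the horizontal cut anywhere. Both sequences are bad by Lemma~\ref{lem-fork}(a).

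Now suppose that $\C$ has long coils. For (a), take the simple permutation of Lemma~\ref{lem-simple-coil} for each large $n$, and mark the $(K+1)$st and $(n-K)$th of its $n$ consecutive entries. By Lemma~\ref{lem-rigid}, an embedding preserves the difference between the indices of the marks, so the sequence is bad. The entries of one cell whose indices have a given parity are monotone, which gives the second assertion.

For (b), note that successive arcs $p_i\to p_{i+1}\to p_{i+2}$ cannot both be witnessed by columns, or both by rows, since then $p_i\to p_{i+2}$. So in a long coil of $\K$ we may choose $i\in\{K+1,K+2\}$ with $p_i\to p_{i+1}$ in a column, and $j\in\{n-K-2,n-K-1\}$ with $p_j\to p_{j+1}$ in a row. Put the vertical cut between $p_i$ and $p_{i+1}$, and the horizontal cut between $p_j$ and $p_{j+1}$.

Suppose that this crossed coil embeds in another, with cuts at $i'$ and $j'$, and let $c$ be given by Lemma~\ref{lem-rigid}. Both $q_{i+c}\to q_{i+c+1}$ and $q_{i'}\to q_{i'+1}$ are arcs within a column that cross the vertical cut. They lie in the same column, so $q_{i+c}\to q_{i'+1}$ and $q_{i'}\to q_{i+c+1}$. This forces $i+c=i'$. Similarly $j+c=j'$, so the two lengths differ by at most two. Coils with widely spaced lengths therefore give a bad sequence.
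\end{proof}

Marks can be replaced by intervals, provided that these intervals can be recognised.

\begin{lemma}\label{lem-anchor}
Suppose that every term of a bad sequence of marked permutations avoids $\beta$, and let $\rho$ be simple of length at least four. Inflating every mark by $\beta^*=\rho[\beta,\dots,\beta]$ gives a bad sequence of unmarked permutations.
\end{lemma}

\begin{proof}
Call the inflated marks \emph{anchors}. Suppose that one term embeds in a later one, and let $A$ be an anchor of the former. The entries of $A$ sent into a given anchor of the latter form an interval of $A$. If neither of these two intervals is all of $A$, then each lies within a block. Some block of $A$ is then mapped outside both anchors, contrary to the avoidance of $\beta$. So each anchor is mapped onto an anchor, and we obtain an embedding of the marked permutations, a contradiction.
\end{proof}

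\section{Inversion Graphs Without Labels}

We now construct a wqo class $\E$ with long corridors. It is wqo because each member either contains a prescribed permutation or belongs to a tame subclass. This strategy was used by Lozin, Razgon, and Zamaraev~\cite{LRZ} for their power graphs.

For $t\in\Z$ and $i\ge0$, let $t_i=\lfloor t/4^i\rfloor\bmod4$. Put $(\gamma(0),\gamma(1),\gamma(2),\gamma(3))=(2,4,1,3)$. Given distinct integers $t$ and $u$, let $i$ be least with $t_i\ne u_i$, so that $4^i$ is the largest power of four dividing $t-u$. Define
\[
t<_x u\iff t_i<u_i,
\qquad
t<_y u\iff\gamma(t_i)<\gamma(u_i).
\]
These are linear orders on $\Z$, and every residue class modulo a power of four is convex in both. For $e\in\{0,1\}$ let
\[
\Phi_e=\{(t+e,t):t\in\Z\}.
\]
A \emph{drawing} is a finite subset of $\Phi_0\cup\Phi_1$ with no repeated first coordinate and no repeated second coordinate. It is a permutation when first coordinates are ordered by $<_x$ and second coordinates by $<_y$. Let $\E$ be the class of permutations that have drawings.

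\begin{proposition}\label{prop-E-wqo}
The class $\E$ is wqo.
\end{proposition}

\begin{proof}
The later terms of a bad sequence avoid the first term. It therefore suffices to show that, for each $\beta\in\E$, the members of $\E$ avoiding $\beta$ are wqo.

Fix a drawing of $\beta$, and a power $q$ of four modulo which its first coordinates are distinct and its second coordinates are distinct. Translation by $(q,q)$ has $2q$ orbits on $\Phi_0\cup\Phi_1$. Any drawing that meets all of these contains $\beta$, because the order of two incongruent coordinates depends only on their residues. So it is enough to prove that the drawings missing one fixed orbit are wqo.

Let $(r+e,r)$ lie in that orbit. Call the $2q-1$ points that follow it in the sequence
\[
\dots,(0,0),(1,0),(1,1),(2,1),(2,2),\dots
\]
\emph{base points}. Their coordinates lie in $\{r,\dots,r+q\}$. Two base points whose first coordinates are congruent modulo $q$ have equal first coordinates, and likewise for second coordinates. Each point of a drawing that misses the orbit is uniquely of the form $(a+u,a+v)$, where $(u,v)$ is a base point and $a\in q\Z$. Call $a$ its \emph{address}.

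To a nonempty drawing we associate a rooted plane tree. Its vertices at depth $i$ are the residue classes modulo $4^i$ that contain an address, down to a depth at which all addresses are separated. Children are ordered arbitrarily. Label each leaf by the set of base points that occur with its address. Label an internal vertex at depth $i$ by the list, over its children in order, of the vectors
\[
\bigl((a+w)_i\bigr)_{r\le w\le r+q},
\]
where $a$ is any member of the child. Only finitely many labels are possible.

By Kruskal's theorem~\cite{K}, in any infinite sequence of these trees, one embeds in a later one by an injection preserving labels, left-to-right order, and least common ancestors. Labels record the number of children, so the $j$th branch at a vertex is sent into the $j$th branch at its image. Send each point of the first drawing to the point of the second that has the same base point and belongs to the image of its leaf.

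Consider two points with first coordinates $a+u$ and $a'+u'$. If $u\ne u'$, their horizontal order is determined by $u$ and $u'$. If $u=u'$, then $a\ne a'$, and the order is determined by the digits $(a+u)_i$ and $(a'+u)_i$, where $i$ is the depth of the least common ancestor of the two leaves. These digits are recorded in the label of that ancestor. So our map preserves the horizontal order, and by the same argument it preserves the vertical order.
\end{proof}

\begin{proposition}\label{prop-E-avoids}
Every member of $\E$ avoids $3142^{(2)}$.
\end{proposition}

\begin{proof}
By~\eqref{eq-colour}, it suffices to show that neither $\Phi_e$ contains $3142$. Suppose that four points $(t+e,t)$ form this pattern, and take $i$ largest such that the four values of $t$ agree modulo $4^i$. The points with a given digit $t_i$ form a proper interval of the pattern. As $3142$ is simple, the four digits $t_i$ are distinct. Either $(t+e)_i=t_i$ for all four points, or $(t+e)_i\equiv t_i+1\pmod4$ for all four. The pattern is then $2413$ or $3241$ respectively, a contradiction.
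\end{proof}

\begin{theorem}\label{thm-counter}
There is a permutation class $\C$ that is not wqo although $G_\C$ is wqo.
\end{theorem}

\begin{proof}
Given $n\ge1$, put $m=2n+5$ and choose $d$ with $4^d>n+2$. The points
\[
\bigl(a_{ij}+\lceil j/2\rceil,\ a_{ij}+\lfloor j/2\rfloor\bigr),
\qquad a_{ij}=4^{d+i}+j\,4^{d+m+1},
\]
for $1\le i\le m$ and $0\le j\le n+1$, form a drawing. Let $\ell_{2k}$ be the column of points with first coordinate congruent to $k$ modulo $4^d$, and $\ell_{2k+1}$ the row of points with second coordinate congruent to $k$. The points with a given $j$ lie in $\ell_j\cap\ell_{j+1}$. Within a line, coordinates with indices $i<i'$ first differ in digit $d+i$, where they have $1$ and $0$ respectively. So the points of each line are sorted by $i$, and the lines form a corridor of thickness $m$. Let $F_n\in\E$ be the resulting $n$-fork, with level $0$ marked.

Let $\pi_n$ be obtained from $F_n$ by inflating both marks by $3142^{(3)}$. The sequence $\pi_1,\pi_2,\dots$ is bad by Lemma~\ref{lem-fork}(a), Proposition~\ref{prop-E-avoids}, and Lemma~\ref{lem-anchor}. Its downward closure $\C$ is therefore not wqo.

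Let $\pi_n'$ be obtained by inflating the marks by $2413^{(3)}$ instead. Then $\pi_n'\in\E$. To see this, choose $N$ so that all coordinates of our drawing lie in $[0,4^N)$, and replace each mark $(t,t)$ by the points $(t+4^Nw,\,t+4^Nw)$ for $0\le w<64$. These form an interval that is a copy of $2413^{(3)}$.

The permutations $2413^{(3)}$ and $3142^{(3)}$ are inverses of each other, so their inversion graphs are isomorphic. A vertex outside an interval is adjacent to all or none of it, and hence $G_{\pi_n}\cong G_{\pi_n'}$. Thus $G_\C\subseteq G_\E$, which is wqo by Proposition~\ref{prop-E-wqo}.
\end{proof}

\section{Cuts and Decompositions}

We next show that there are no other obstructions to lwqo. In Lemmas~\ref{lem-witness}--\ref{lem-width}, $\C$ is a class with neither long coils nor long corridors.

For $X\subseteq\pi$, let $\partial(X)$ be the number of horizontally consecutive pairs with exactly one entry in $X$, plus the number of such vertically consecutive pairs. This is the cut function of a multigraph of maximum degree at most four, so it is symmetric and submodular. The \emph{runs} of $X$ are the maximal columns and the maximal rows contained in $X$.

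For $W\subseteq\pi$, let $\partial_W(X)$ be the same quantity computed for $X\cap W$ in the pattern $W$. Then $\partial_W(X)\le\partial(X)$. If $W$ is nonempty and equality holds, then $W$ meets every run of $X$ and every run of $\pi\setminus X$. For disjoint $A,B\subseteq\pi$, put
\[
\lambda_W(A,B)=\min\{\partial_W(X):A\cap W\subseteq X\subseteq W\setminus B\},
\qquad\lambda=\lambda_\pi.
\]

\subsection{Small witnesses}

\begin{lemma}\label{lem-witness}
For each $t$ there is a number $f(t)$ such that, whenever $\pi\in\C$ and $\lambda(A,B)\ge t$, some $W\subseteq\pi$ with $|W|\le f(t)$ has $\lambda_W(A,B)\ge t$.
\end{lemma}

\begin{proof}
The case $t=0$ is trivial, and for $t\in\{1,2\}$ one entry from each of $A$ and $B$ suffices. Let $t>2$ and, by induction, take $W$ with $|W|\le f(t-1)$ and $\lambda_W(A,B)\ge t-1$. For each of the at most $2^{|W|}$ sets $Y$ with $A\cap W\subseteq Y\subseteq W\setminus B$ and $\partial_W(Y)=t-1$, we add boundedly many entries as follows.

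On each axis, the runs of $Y$ and of $W\setminus Y$ in $W$ alternate. Extend each to the line of $\pi$ that it spans, continuing the first and last to the ends of the axis. Call these lines \emph{inner} or \emph{outer} according as they come from $Y$ or from $W\setminus Y$, and direct them arbitrarily. Between them lie $t-1$ possibly empty \emph{gaps}, which we direct from the inner side to the outer. This gives a system of at most $2t$ lines covering both axes. Let $A'$ be the union of $A$ and the inner lines, and $B'$ the union of $B$ and the outer lines.

There is a directed path, possibly with one entry, from $A'$ to $B'$. Otherwise the set $X$ of entries reachable from $A'$ would contain $A'$, avoid $B'$, and meet each gap in an initial part, giving $\partial(X)=t-1<\lambda(A,B)$. A shortest such path is a $2t$-coil, so its length is bounded. All of its arcs lie in gaps, since only its first entry is in $A'$ and only its last is in $B'$. We add the entries of this path.

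Let $W'$ be the set obtained after treating every $Y$. Suppose that $A\cap W'\subseteq X\subseteq W'\setminus B$ and $\partial_{W'}(X)\le t-1$. Then $Y=X\cap W$ is one of the sets treated. Membership of $X$ changes at least once across each of its $t-1$ gaps, and hence exactly once there and nowhere else. So, within $W'$, the set $X$ contains $A'$, avoids $B'$, and meets each gap in an initial part. It contains the first entry of the path added for $Y$, and therefore all of its entries. The last of these lies in $B'$, a contradiction.
\end{proof}

\subsection{Bounded width}

\begin{lemma}\label{lem-bundle}
There is an $s$ such that no member of $\C$ has a bundle with $s$ lines and thickness $s$.
\end{lemma}

\begin{proof}
The class of all permutations has long corridors, so $\C$ omits a permutation, of length $d$ say. In a bundle of thickness at least $d$, no line has $d$ neighbours in the tree. Otherwise, taking one entry shared with each neighbour, from suitable distinct segments, would produce every permutation of length $d$. In a sufficiently thick bundle, paths also have bounded length. A tree with bounded degrees and bounded paths has bounded size.
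\end{proof}

Fix this $s$ and put $k=2s+1$. Call $Y\subseteq\pi$ \emph{tough} if $\lambda(A,B)\ge k$ for all disjoint $k$-subsets $A,B$ of $Y$. The next proof sets a small witness against a long sequence of separators, as is done for graphs in~\cite{DMT}.

\begin{lemma}\label{lem-tough}
There is an $N$ such that no member of $\C$ has a tough set of size $N$.
\end{lemma}

\begin{proof}
Suppose not. Call a bundle \emph{tough} if some tough set meets every segment of one of its lines. There are then arbitrarily thick tough bundles with a single line. Let $r<s$ be largest such that members of $\C$ have arbitrarily thick tough bundles with $r$ lines. Choose $m$ so that no tough bundle has $r+1$ lines and thickness $m$.

Consider a tough bundle with $r$ lines. For a range $I$ of segment numbers, let $\Col(I)$ be the union of the segments of columns that are numbered in $I$, and define $\Row(I)$ likewise. Say that $i\in I$ \emph{leaks} from $I$ if $\Col(\{i\})\not\subseteq\Row(I)$ or $\Row(\{i\})\not\subseteq\Col(I)$.

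We claim that fewer than $s^2m^2$ numbers leak from $I$. Restrict every line to its segments numbered in $I$. Each leak is witnessed by an entry of one of the $r$ lines, lying in one of the at most $s$ spaces left by the restricted lines perpendicular to it. If the claim fails, then $m^2$ witnesses from distinct segments share both the line and the space. By the Erd\H{o}s--Szekeres theorem, $m$ of them are monotone, say those in segments $i_1<\dots<i_m$. Merge the segments of the restricted lines into $m$ new ones, so that $i_j$ falls in the $j$th. Adjoin the perpendicular line spanned by the $m$ witnesses, directed and cut so that the $j$th witness lies in its $j$th segment. The result is a tough bundle with $r+1$ lines and thickness $m$, which proves the claim.

Every sufficiently long range therefore has a long subrange none of whose members leaks from it. Put $h=2f(k)+1$. In a sufficiently thick tough bundle, working inwards, we find ranges $I_0\subseteq I_1\subseteq\dots\subseteq I_h$ such that $|I_0|\ge k$, at least $k$ segment numbers lie outside $I_h$, and
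\[
\Col(I_j)\subseteq\Row(I_{j+1}),\qquad\Row(I_j)\subseteq\Col(I_{j+1})
\qquad\text{for $j<h$.}
\]
On the line that makes the bundle tough, choose $k$-subsets $A$ and $B$ of the tough set, with $A$ in segments numbered in $I_0$ and $B$ in segments numbered outside $I_h$. Lemma~\ref{lem-witness} gives $W$ with $|W|\le f(k)$ and $\lambda_W(A,B)\ge k$.

Each entry lies in at most two segments, so for some $j$ the set $W$ misses all segments numbered in $I_{j+1}\setminus I_j$. Then
\[
X=W\cap\Col(I_j)=W\cap\Row(I_j)
\]
contains $A\cap W$, avoids $B$, and has at most $r$ runs in $W$. Hence $\partial_W(X)\le2r<k$, a contradiction.
\end{proof}

A \emph{decomposition} of a nonempty permutation $\pi$ is a rooted binary tree whose nodes are nonempty subsets of $\pi$. The root is $\pi$, the leaves are the singletons, and every other node is the disjoint union of its two children. Its \emph{width} is the largest value of $\partial$ on a node. The next argument adapts one of Oum and Seymour~\cite{OS}.

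\begin{lemma}\label{lem-width}
Every nonempty $\pi\in\C$ has a decomposition of width at most $w=4N+4$.
\end{lemma}

\begin{proof}
It suffices to split any $X$ with $|X|\ge2$ and $\partial(X)\le w$ into two nonempty parts on which $\partial$ is at most $w$. If $\partial(X)\le4N$, split off one entry.

Otherwise, put $\mu(B)=\lambda(X,B)$ for $B\subseteq\pi\setminus X$. This function is increasing and submodular, vanishes on the empty set, and grows by at most four when an entry is added. Since $\mu(\pi\setminus X)>4N$, we can successively choose $N$ entries, each of which increases $\mu$. By submodularity, the set $Y$ of these entries has $\mu(B)\ge|B|$ for all $B\subseteq Y$.

As $Y$ is not tough, there is a set $S$ with $\partial(S)<k$ such that both $S$ and its complement contain at least $k$ entries of $Y$. Then $\partial(X\cup S)\ge\mu(Y\setminus S)\ge k>\partial(S)$, so submodularity gives $\partial(X\cap S)<\partial(X)$. Replacing $S$ by its complement gives $\partial(X\setminus S)<\partial(X)$. In particular neither part equals $X$, so both are nonempty.
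\end{proof}

\subsection{The characterisation}

A decomposition is \emph{linked} if, whenever $X$ is a descendant of $X'$, the number $\lambda(X,\pi\setminus X')$ equals the least value of $\partial$ on the path from $X$ to $X'$. Geelen, Gerards, and Whittle~\cite[Theorem~2.1]{GGW} proved that every integer-valued symmetric submodular function has a linked branch-decomposition of optimal width. After rooting at a subdivided edge, this says that a permutation with a decomposition of width at most $w$ has a linked one.

\begin{theorem}\label{thm-structure}
A permutation class is lwqo if and only if it has neither long coils nor long corridors.
\end{theorem}

\begin{proof}
Necessity follows from Proposition~\ref{prop-bad}(a). Suppose that $\C$ has neither obstruction, and let $L$ be wqo. For each nonempty $L$-labelled member of $\C$, fix a linked decomposition of width at most $w$. We consider the nodes of all these trees together.

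Give an entry of a node $X$ the \emph{tag} $(i,j)$ if it lies in the $i$th column run of $X$ from the left and the $j$th row run from below. Write $X\preceq X'$ if there is a labelled embedding of $X$ into $X'$ that preserves tags. On roots this is labelled containment, so it suffices to prove that $\preceq$ is wqo. We need two facts.

\medskip\noindent
\textbf{(i)} \emph{If the children of a set of nodes are wqo, then so is the set itself.}

Leaves are wqo because $L$ is. For a node $X$ with children $X_1$ and $X_2$, read along each axis whether the entries lie in $X_1$, in $X_2$, or in neither, and suppress consecutive repetitions. This gives two words of length at most $2w+1$, so there are finitely many possibilities. If $X$ and $X'$ give the same words, then embeddings witnessing $X_1\preceq X_1'$ and $X_2\preceq X_2'$ combine to witness $X\preceq X'$. Fact (i) follows, since finite products of wqo sets are wqo.

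\medskip\noindent
\textbf{(ii)} \emph{The nodes can be given ranks in a finite linear order so that $X\preceq X'$ whenever $X$ is a descendant of $X'$, they have the same rank, and no node between them has smaller rank.}

Let $t=\partial(X)$. If the nearest proper ancestor of $X$ with $\partial\le t$ exists and has $\partial=t$, call it $X^+$. Iterate this operation as far as possible, giving a sequence $X,X^+,X^{++},\dots,X^*$. Let $d(X)$ count the steps from $Z$ to $Z^+$ in this sequence for which $Z\not\preceq Z^+$.

If $t=0$, then $X$ is a root and $d(X)=0$. Otherwise, linkedness gives $\lambda(X,\pi\setminus X^*)=t$, and we take a witness $W$ from Lemma~\ref{lem-witness}. Every $Z$ in the sequence has $\partial_W(Z)=t=\partial(Z)$. So the runs of $Z$ correspond, in order, to the runs of $Z\cap W$ in $W$. If $Z\cap W=Z^+\cap W$, then the inclusion of $Z$ in $Z^+$ preserves tags. Hence $d(X)\le|W|\le f(t)$.

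Define the rank of $X$ to be $(\partial(X),d(X))$, ordered lexicographically. Under the hypotheses of (ii), $X'$ occurs in the sequence of $X$ and $d(X)=d(X')$. So every step between them has $Z\preceq Z^+$, which proves (ii).

\medskip
We finish with the argument behind Robertson and Seymour's lemma on trees~\cite{RS}; see also~\cite{GGW}. Number the ranks $1,\dots,M$, and write $S_j$ for the members of rank $j$ in a set $S$ of nodes. Call $S$ \emph{$j$-admissible} if its members have rank at least $j$ and those of their children that lie outside $S$ are wqo. We show by downward induction that every $j$-admissible set is wqo. This is vacuous for $j=M+1$, and for $j=1$ it proves the theorem.

If $S$ is $j$-admissible and $S_j$ is wqo, then $S\setminus S_j$ is $(j+1)$-admissible, so $S$ is wqo. Suppose then that $S_j$ is not wqo. Choose a bad sequence $X_1,X_2,\dots$ in $S_j$, with each $|X_i|$ as small as possible given the earlier terms. Let $S'$ consist of the proper descendants of the $X_i$ that are joined to them by paths within $S$. Then $S'$ is $j$-admissible.

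Suppose that $S'_j$ has a bad sequence $Y_1,Y_2,\dots$. By (ii), there are indices $g(l)$ with $Y_l\preceq X_{g(l)}$ and $|Y_l|<|X_{g(l)}|$. Discarding initial terms, assume that $g(1)$ is the least of these indices. Then $X_1,\dots,X_{g(1)-1},Y_1,Y_2,\dots$ is bad, contrary to minimality. So $S'_j$ is wqo, and hence so is $S'$. Every child of an $X_i$ lies in $S'$ or outside $S$, so these children are wqo. This contradicts (i).
\end{proof}

\section{Inversion Graphs With Two Marks}

We use Gallai's theorem~\cite{G} in the following form. If $\sigma$ is simple of length at least four, then $G_\sigma$ and its complement each have exactly two transitive orientations, one the reverse of the other.

\begin{theorem}\label{thm-marks}
The following conditions on a permutation class $\C$ are equivalent:
\begin{enumerate}
\item[(a)] $\C$ is lwqo;
\item[(b)] the members of $\C$ with two marked entries are wqo;
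\item[(c)] the graphs of $G_\C$ with two marked vertices are wqo.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c). Suppose that (c) holds but (a) fails. Theorem~\ref{thm-structure} and Proposition~\ref{prop-bad}(a) give a bad sequence of marked simple members of $\C$. We now use the pigeonhole argument of~\cite[Theorem~7.17]{BV}. By (c), there are five terms, in increasing order of position, such that the marked graph of each embeds in that of the next.

Orient all edges and non-edges of these graphs from left to right. Both orientations are transitive. By Gallai's theorem, each embedding either preserves or reverses the orientation of all edges, and likewise of all non-edges. This assigns to it a sign in $\{\pm1\}^2$, and signs multiply under composition. Two of the five partial products, including the empty one, are equal, so some nonempty composite has sign $(1,1)$. This composite preserves the horizontal order and the inversions, and hence also the vertical order. It is an embedding of marked permutations, a contradiction.
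\end{proof}

One mark would not suffice in (c). Linear forests with one marked vertex are wqo by Higman's lemma, but the corresponding permutation class is not lwqo~\cite{BV}. We can also say exactly which label sets permit transfer from graphs to permutations.

\begin{corollary}
Let $L$ be a nonempty wqo set. The statement ``the $L$-labelled members of $\C$ are wqo if and only if those of $G_\C$ are'' holds for every permutation class $\C$ if and only if $L$ has elements $a\not\le b$.
\end{corollary}

\begin{proof}
If $a\not\le b$, then marks can be simulated by labelling them $a$ and everything else $b$, so both conditions are equivalent to lwqo by Theorem~\ref{thm-marks}. Otherwise the labels have no effect, and Theorem~\ref{thm-counter} applies.
\end{proof}

\section{One-Point Extensions}

An additional entry determines a cross. However, an embedding need not send one additional entry to another, so we must arrange for it to do so.

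\begin{theorem}\label{thm-plus}
A permutation class $\C$ is lwqo if and only if $\C^{+1}$ is wqo.
\end{theorem}

\begin{proof}
If $\C$ is lwqo, then so is $\C^{+1}$ by~\cite[Theorem~4.5]{BV}. Suppose that $\C^{+1}$ is wqo but $\C$ is not lwqo. Theorem~\ref{thm-structure} and Proposition~\ref{prop-bad}(b) give a bad sequence $\pi_1,\pi_2,\dots$ of crossed members of $\C$.

Since $\C$ is wqo, it omits some permutation $\beta$. Insert a copy of $\beta$ into $\pi_n$, as an interval at the point where the cuts meet. Let $Q_n$ be a minimal subset of this copy such that $\sigma_n=\pi_n\cup Q_n$ does not lie in $\C$. Then $Q_n$ is nonempty, and deleting any one of its entries from $\sigma_n$ gives a member of $\C$. Thus $\sigma_n\in\C^{+1}$, and every subset of $\sigma_n$ that does not lie in $\C$ contains $Q_n$.

After passing to a subsequence, we have embeddings $\sigma_1\to\sigma_2\to\cdots$. The image of $\sigma_1$ in $\sigma_n$ does not lie in $\C$, so it contains $Q_n$. As $\sigma_1$ is finite, there are $n<n'$ for which $Q_n$ and $Q_{n'}$ have the same preimage in $\sigma_1$. The composite embedding $\sigma_n\to\sigma_{n'}$ then maps $Q_n$ onto $Q_{n'}$. It therefore embeds $\pi_n$ in $\pi_{n'}$ and preserves the quadrants, a contradiction.
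\end{proof}

\section{Substitution Closures}

To apply Lemma~\ref{lem-anchor} within a substitution closure, we need a member of the class that its simple permutations avoid.

\begin{lemma}\label{lem-hidden}
Let $\D$ be an infinite class that is closed under inflation and does not have long coils. Then some member of $\D$ is contained in no simple member of $\D$.
\end{lemma}

\begin{proof}
An \emph{$a\times b$ grid} is a permutation that can be divided into $a$ columns and $b$ rows so that every column meets every row. A $d\times d$ grid contains all permutations of length $d$, and $\D$ omits some permutation. So there is a largest $a\ge1$ such that $\D$ contains $a\times m$ grids for all $m$, and a largest $b\ge1$ such that it contains $m\times b$ grids for all $m$. Fix $m\ge2$ such that $\D$ contains no $(a+1)\times m$ grid and no $m\times(b+1)$ grid. By inflation, some $\beta\in\D$ contains both an $a\times m$ grid and an $m\times b$ grid.

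Let $\gamma=\beta^{(4)}$, and let $h$ bound the number of entries in a $4$-coil in $\D$. Suppose that a simple $\sigma\in\D$ contains $\gamma^{(h+1)}$. This copy has a hierarchy of blocks, those of height $j$ being copies of $\gamma^{(j)}$. For a block $B$, let $\Rect(B)$ be the intersection of the column and the row of $\sigma$ that $B$ spans. Call a block $B$ with parent $B'$ \emph{exposed} if the column or row spanned by $B$ contains an entry outside $\Rect(B')$. Such an entry lies above, below, left, or right of $\Rect(B')$.

Suppose that all children of some block are exposed. By~\eqref{eq-colour}, there are children forming a copy of $\beta$ that are all exposed in the same direction. Take one entry from each, together with the entries exposing them. If the direction is above or below, the exposing entries add a row to the $m\times b$ grid in $\beta$. Otherwise they add a column to the $a\times m$ grid. Both are impossible. We can therefore choose blocks $B_1\subset\dots\subset B_{h+1}$, with $B_j$ of height $j$, such that none of $B_1,\dots,B_h$ is exposed.

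Cut each axis of $\sigma$ between two entries of $B_1$, and direct the four resulting lines away from the cuts. If $j\le h$, $p\in\Rect(B_j)$, and $p\to q$, then $q$ lies in the column or row spanned by $B_j$, so $q\in\Rect(B_{j+1})$. The entries reachable from $B_1$ form an interval, which must be all of $\sigma$. Each is reached by a shortest path, which is a $4$-coil and so has at most $h-1$ arcs. Hence $\sigma=\Rect(B_h)$. This is absurd, since $B_{h+1}$ has other children.
\end{proof}

\begin{theorem}\label{thm-subst}
A permutation class $\C$ is lwqo if and only if $\langle\C\rangle$ is wqo.
\end{theorem}

\begin{proof}
If $\C$ is lwqo, then so is $\langle\C\rangle$ by~\cite[Theorem~7.4]{BV}. Suppose that $\C$ is not lwqo. Then neither is $\D=\langle\C\rangle$, so Theorem~\ref{thm-structure} and Proposition~\ref{prop-bad}(a) give a bad sequence of marked simple members of $\D$. In particular, $\D$ contains a simple permutation $\rho$ of length at least four, and hence contains $12$ and $21$.

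We claim that the sequence can be chosen to avoid some $\beta\in\D$. If $\D$ does not have long coils, this is Lemma~\ref{lem-hidden}. If it does, we may assume that every term is a union of $k$ monotone subsequences for a fixed $k$. Let $\beta\in\D$ be the increasing permutation of length $k+1$ with every entry inflated by the decreasing permutation of length $k+1$. It has $(k+1)^2$ entries and no monotone subsequence longer than $k+1$, so every term avoids it.

Inflating the marks by $\rho[\beta,\dots,\beta]$ gives members of $\D$, and these form a bad sequence by Lemma~\ref{lem-anchor}. So $\D$ is not wqo.
\end{proof}

\section{Concluding Remarks}

The two obstructions behave differently under inflation. The coils of Section~2 avoid a fixed layered permutation, so suitable intervals always anchor them. In the class $\E$, by contrast, the intervals $2413^{(3)}$ fail to anchor the forks. Their inverses succeed, and inversion graphs cannot tell the two apart. We do not know whether every counterexample needs corridors.

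\begin{question}
If $G_\C$ is wqo and $\C$ does not have long corridors, must $\C$ be wqo? What if $\C$ is instead assumed to be finitely based?
\end{question}

Our proof of Theorem~\ref{thm-marks} relies throughout on the two orders of a permutation, and leaves the general graph case open.

\begin{question}
If the members of a hereditary graph class are wqo with two marked vertices, must the class be lwqo?
\end{question}

\begin{thebibliography}{99}
\small

\bibitem{BBR} D.~Bevan, R.~Brignall, and N.~Ru\v{s}kuc. On cycles in monotone grid classes of permutations. arXiv:2410.05834.

\bibitem{B} R.~Brignall. Hereditary pattern-free classes are not always 2-wqo. arXiv:2607.22921.

\bibitem{BHV} R.~Brignall, S.~Huczynska, and V.~Vatter. Decomposing simple permutations, with enumerative consequences. \emph{Combinatorica} 28 (2008), 385--400.

\bibitem{BV} R.~Brignall and V.~Vatter. Labelled well-quasi-order for permutation classes. \emph{Comb. Theory} 2(3) (2022), Paper 14. arXiv:2103.08243.

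\bibitem{DL} M.~Dumas and A.~Lopez. Well-quasi-ordered classes of bounded clique-width. In \emph{LICS 2026}, LIPIcs 380, Paper 38. arXiv:2601.18571.

\bibitem{DMT} J.~Duron, N.~M\"ahlmann, and S.~Toru\'nczyk. Hereditary 2-WQO graph classes have bounded clique-width. arXiv:2607.10939.

\bibitem{G} T.~Gallai. Transitiv orientierbare Graphen. \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 25--66.

\bibitem{GGW} J.~F. Geelen, A.~M.~H. Gerards, and G.~Whittle. Branch-width and well-quasi-ordering in matroids and graphs. \emph{J. Combin. Theory Ser. B} 84 (2002), 270--290.

\bibitem{H} G.~Higman. Ordering by divisibility in abstract algebras. \emph{Proc. London Math. Soc.} (3) 2 (1952), 326--336.

\bibitem{JOP} V.~Jel\'inek, M.~Opler, and J.~Pek\'arek. Long paths make pattern-counting hard, and deep trees make it harder. arXiv:2111.03479.

\bibitem{K} J.~B. Kruskal. Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture. \emph{Trans. Amer. Math. Soc.} 95 (1960), 210--225.

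\bibitem{LRZ} V.~Lozin, I.~Razgon, and V.~Zamaraev. Well-quasi-ordering versus clique-width. \emph{J. Combin. Theory Ser. B} 130 (2018), 1--18.

\bibitem{MV} M.~M. Murphy and V.~Vatter. Profile classes and partial well-order for permutations. \emph{Electron. J. Combin.} 9(2) (2003), R17.

\bibitem{OS} S.~Oum and P.~Seymour. Approximating clique-width and branch-width. \emph{J. Combin. Theory Ser. B} 96 (2006), 514--528.

\bibitem{P} M.~Pouzet. Un bel ordre d'abritement et ses rapports avec les bornes d'une multirelation. \emph{C. R. Acad. Sci. Paris S\'er. A-B} 274 (1972), A1677--A1680.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. IV. Tree-width and well-quasi-ordering. \emph{J. Combin. Theory Ser. B} 48 (1990), 227--254.

\end{thebibliography}
\end{document}
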